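\documentclass[a4paper,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}

\title{Limits of Pseudoholomorphic Discs in Real Analytic Hypersurfaces of Six-dimensional Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a real analytic almost complex structure near the origin of $\R^6$ and a real hyperplane containing pseudoholomorphic discs through points arbitrarily close to the origin, but none through the origin. This settles Mazzilli's closedness question in the only dimension in which it was open. The origin is even a point of finite D'Angelo type. The discs come from a foliation without invariant branches on a Hilbert modular cusp that is a double cover of the plane. We also prove that closedness does hold in dimension six for the translation invariant structures that give the known counterexample in dimension eight.
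\end{abstract}

\section{Introduction}

This paper concerns the set $H_J(M)$ of points of a real analytic hypersurface $M$, in a real analytic almost complex manifold $(U,J)$, that lie on a non-constant $J$-holomorphic disc contained in $M$. We call it the disc locus. Our main result is the following:
\begin{quote}
\textbf{Theorem \ref{teo:main}.} For every $n\geq 3$ there are a real analytic almost complex structure $J$ near $0\in\R^{2n}$ and a real hyperplane $M$ such that the origin is a point of finite type of $M$ and belongs to the closure of $H_J(M)$.
\end{quote}
A point is of finite type when the order of contact of $M$ with the discs through it, divided by the multiplicity of the disc, is bounded. Singular discs are allowed. Such a point is never in the disc locus.

For an integrable structure, the disc locus is closed, by the work of J.P. D'Angelo \cite{DAn} and of K. Diederich and E. Mazzilli \cite{Die-M}. In \cite{Maz1}, Mazzilli asked whether integrability is needed, and he proved in \cite{Maz2} that the disc locus is always closed in real dimension four. Recently, P. Bonneau and E. Mazzilli \cite{Bon-M} found a counterexample in real dimension eight. They leave dimension six undecided, and they explain why their construction does not reach it \cite[Remark 5.3]{Bon-M}. The case $n=3$ of Theorem \ref{teo:main} completes the answer:
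\begin{quote}
\textbf{Corollary \ref{cor:dimensions}.} The disc locus is closed for all real analytic hypersurfaces in all real analytic almost complex manifolds of real dimension $2n$ if and only if $n\leq 2$.
\end{quote}
The theorem also shows that D'Angelo's openness of finite type fails for almost complex structures, already in real dimension six. The question of openness was raised by J.-F. Barraud and E. Mazzilli in \cite[Remark 5]{Bar-M}.

The example in \cite{Bon-M} lives on $\C^3\times\R^2_{t,s}$. It is defined by a one-form on $\C^3$, so it is invariant under translations in $t$. Its discs lift the trajectories of a vector field without separatrix, due to X. G\'omez-Mont and I. Luengo \cite{Gom-L}. There is no such vector field on $\C^2$, by the theorem of C. Camacho and P. Sad \cite{Cam-S}. In fact, we show that no one-form on $\C^2$ can give a counterexample:
\begin{quote}
\textbf{Theorem \ref{teo:invariant}.} Let $J_A$ be the structure on $\C^2\times\R^2$ associated to an admissible form $A$ that does not depend on $t$. Then the disc locus of the hyperplane $s=0$ is closed.
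\end{quote}
The structures $J_A$ are defined in Subsection \ref{subsec:structures}.

We overcome this obstruction by passing to a singular surface, where foliations without separatrix do exist (see \cite{Cam}). We take the cusp of the Hilbert modular surface of $\mathbb{Q}(\sqrt5)$. By a theorem of K.-B. Gundlach \cite{Gun}, it is a double cover $z^2=f(x_1,x_2)$ of the plane, and the covering involution exchanges its two modular foliations. This symmetry provides a holomorphic one-form $\beta$ on the plane such that $dz=\beta$ along the leaves of one of them. Hence these leaves lift to discs on which $t=z+\bar z$, and the real coordinate $t$ distinguishes the two sheets without the need for a third complex variable. To exclude discs through the origin, we add to $\beta$ terms that depend on $t$ and vanish on the lifted leaves. For this step we use the weights and the comparison of coefficients of \cite{Bon-M}, which we extend to non-holomorphic equations and to discs that only have high contact with $M$.

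\section{Generalities on Pseudoholomorphic Discs}

Here we fix the terminology and describe the almost complex structures used in the paper.

\subsection{Disc locus and type}

Let $(U,J)$ be an almost complex manifold. A \emph{disc centered at $p\in U$} is a non-constant smooth germ $u:(\C,0)\to(U,p)$ such that $du\circ i=J\circ du$. We denote by $\zeta$ the coordinate of $\C$ and by $\ord$ the order of vanishing at $\zeta=0$. The \emph{multiplicity} $\ord u$ is the minimum of the orders of the components of $u$, in coordinates centered at $p$.

\begin{defin}
Let $M=(r=0)$ be a real hypersurface of $U$, with $dr\neq0$. The \emph{disc locus} $H_J(M)$ is the set of centers of the discs contained in $M$. A point $p\in M$ is of \emph{finite type} if the quotients $\ord(r\circ u)/\ord u$ are bounded when $u$ runs over the discs centered at $p$.
\end{defin}

\subsection{The structure associated to a one-form}\label{subsec:structures}

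Put $d=n-1$ and consider coordinates $(x,t,s)$ on $\C^d\times\R^2=\R^{2n}$, with $x=(x_1,\ldots,x_d)$. From now on, $M$ is the hyperplane $s=0$.

\begin{defin}
An \emph{admissible form} is a one-form
$$
A=\sum\nolimits_{\ell=1}^d a_\ell(x,\bar x,t)\,dx_\ell
$$
whose coefficients are complex valued real analytic functions near the origin. We denote by $J_A$ the almost complex structure whose forms of type $(1,0)$ are spanned by $dx_1,\ldots,dx_d$ and $d(t+is)-\bar A$.
\end{defin}
These $n$ forms and their conjugates are independent at each point, so $J_A$ is well defined and real analytic. When $A$ does not depend on $t$, it is the structure attached in \cite[Section 2]{Bon-M} to the real form $A+\bar A$.

\begin{lema}\label{lema:equation}
A smooth germ $u=(\gamma,t,s)$ is $J_A$-holomorphic if and only if $\gamma$ is holomorphic and
\begin{equation}\label{eq:disc}
\partial(t-is)=u^*A .
\end{equation}
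\end{lema}
\begin{proof}
The forms $u^*dx_\ell$ are of type $(1,0)$ exactly when $\gamma$ is holomorphic. In this case $u^*\bar A$ is of type $(0,1)$, and the remaining condition reads $\bar\partial(t+is)=u^*\bar A$. This is the conjugate of \eqref{eq:disc}.
\end{proof}

\begin{rem}
Every disc for $J_A$ has finite multiplicity. Indeed, either $\gamma$ is a non-constant holomorphic germ, or it is constant and $t+is$ is a non-constant holomorphic germ.
\end{rem}

\subsection{Negligible sequences of power series}

We view the Taylor series of a smooth germ on $(\C,0)$ as an element of $\C[[\zeta,w]]$, by writing $w$ in place of $\bar\zeta$. For $F=\sum F_{ab}\zeta^aw^b$, we denote by $\ord F$ its total order, with $\ord 0=\infty$, and we put
$$
F^\dagger=\sum\overline{F_{ab}}\,\zeta^bw^a .
$$
The series of a real function satisfies $F^\dagger=F$. If $h$ is holomorphic, then $h^\dagger$ is a series in $w$ alone. We write $[w^k]F\in\C[[\zeta]]$ and $[\zeta^k]F\in\C[[w]]$ for the coefficients of $w^k$ and of $\zeta^k$.

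\begin{defin}
Fix a sequence $(m_\nu)$ of positive integers. A sequence $(F_\nu)$ in $\C[[\zeta,w]]$ is \emph{negligible} if $\ord F_\nu/m_\nu\to\infty$.
\end{defin}
We omit the index $\nu$, and we write $F\equiv G$ when $F-G$ is negligible.

\begin{rem}\label{rem:negligible}
The following properties are immediate from the definition.
\begin{enumerate}
\item The negligible sequences form an ideal, which is stable under $F\mapsto F^\dagger$ and under any sequence of linear operators that do not lower the order.
\item If $F\equiv0$ and $j\geq0$ is a fixed integer, then $[w^{jm}]F\equiv0$.
\item If $FG\equiv0$ and $\ord G/m$ is bounded, then $F\equiv0$.
\end{enumerate}
\end{rem}

\section{The Hilbert Modular Cusp of $\mathbb{Q}(\sqrt5)$}

We collect three classical facts about this singularity and we deduce from them the properties of its modular foliations that we need. These foliations are studied globally in \cite{Men-P}.

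\subsection{The cusp as a double plane}

Let $\mathfrak o$ be the ring of integers of $\mathbb{Q}(\sqrt5)$, with conjugation $\mu\mapsto\mu'$. Let $\mathbb{H}$ be the upper half-plane. The Baily--Borel compactification $X$ of $\mathbb{H}^2/\mathrm{SL}_2(\mathfrak o)$ is a normal surface, obtained by adding a single cusp $o$. It is the projective spectrum of the ring of Hilbert modular forms of even weight. The map $(\tau_1,\tau_2)\mapsto(\tau_2,\tau_1)$ induces an involution $\iota$ of $X$ that fixes $o$. We use the following results.

\begin{enumerate}
\item[a)] (See \cite[Chapters I and II]{Gee}.) For large $c$, a punctured neighbourhood of $o$ is the quotient of $(\operatorname{Im}\tau_1\operatorname{Im}\tau_2>c)$ by the group of transformations
$$
(\tau_1,\tau_2)\mapsto(\varepsilon^2\tau_1+\mu,\;\varepsilon'^2\tau_2+\mu'),\qquad\varepsilon\in\mathfrak o^*,\;\mu\in\mathfrak o,
$$
which acts freely.
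\item[b)] (Hirzebruch \cite{Hir}, see \cite[Chapter II]{Gee}.) The cusp has a resolution with the following property. Each point of the exceptional divisor has a neighbourhood, identified with an open subset of $\C^2_{v_1,v_2}$, where the divisor is $v_1v_2=0$ and
$$
2\pi i\,\tau_1=\mu_1\log v_1+\mu_2\log v_2,\qquad 2\pi i\,\tau_2=\mu_1'\log v_1+\mu_2'\log v_2,
$$
for some $\mathbb{Z}$-basis $\mu_1,\mu_2$ of $\mathfrak o$.
\item[c)] (Gundlach \cite{Gun}, see also \cite{Bru}.) The ring of symmetric Hilbert modular forms of even weight is the polynomial ring $\C[g_2,g_6,g_{10}]$, where $g_k$ is the Eisenstein series of weight $k$ with constant term $1$.
\end{enumerate}

By c), the open set $(g_2\neq0)$ of $X/\iota$ is the plane with coordinates $g_6/g_2^3$ and $g_{10}/g_2^5$, and it contains the image of $o$. Take coordinates $(x_1,x_2)$ centered at this point. Let $\Sigma\subset X$ be the preimage of a small ball, let $\pi:(\Sigma,o)\to(\C^2,0)$ be the quotient map and put $\Sigma^*=\Sigma\setminus\{o\}$.

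Since $\Sigma$ is normal, the $\iota$-anti-invariant germs at $o$ form a reflexive module of rank one over $\C\{x_1,x_2\}$. This module is therefore free. If $z$ is a generator, we have
$$
\Sigma=\big(z^2=f(x_1,x_2)\big),\qquad\iota(x_1,x_2,z)=(x_1,x_2,-z),
$$
where $f(0)=0$ and $f$ is reduced, again by normality. We take the ball so small that $f=0$ is nonsingular outside the origin. Then $dz\neq0$ at the points of $\Sigma^*$ where $z=0$.

\subsection{The modular foliations}

By a), the equations $d\tau_1=0$ and $d\tau_2=0$ define two transverse nonsingular foliations on $\Sigma^*$. For a holomorphic function $h$ on $\Sigma$, the forms
$$
d_1h=\frac{\partial h}{\partial\tau_1}d\tau_1,\qquad d_2h=\frac{\partial h}{\partial\tau_2}d\tau_2
$$
are well defined and holomorphic on $\Sigma^*$. They satisfy $dh=d_1h+d_2h$ and $\iota^*(d_1h)=d_2(h\circ\iota)$.

\begin{lema}\label{lema:descent}
There are holomorphic one-forms $\beta,b_1,b_2$ on $(\C^2,0)$ such that
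\begin{equation}\label{eq:descent}
dz-\pi^*\beta=2\,d_2z,\qquad z\,dx_\ell-\pi^*b_\ell=2z\,d_2x_\ell,\quad\ell=1,2.
\end{equation}
\end{lema}
\begin{proof}
Every $\iota$-invariant holomorphic one-form on $\Sigma^*$ is the pull-back of a holomorphic one-form on the ball. This is clear where $z\neq0$. Near a point of $\Sigma^*$ with $z=0$, take coordinates $(z,y)$ with $y$ invariant. An invariant form is written as $a(z^2,y)\,z\,dz+b(z^2,y)\,dy$, so it descends. Finally, the form obtained on the punctured ball extends to the origin by Hartogs' theorem.

The forms $d_1z-d_2z$ and $z(d_1x_\ell-d_2x_\ell)$ are invariant. It is enough to write them as $\pi^*\beta$ and $\pi^*b_\ell$, respectively.
\end{proof}

Let $\sigma:(\C,0)\to(\Sigma,o)$ be a non-constant holomorphic germ. Given a one-form $\eta$ on $\Sigma^*$, we define the function $\langle\eta\rangle_\sigma$ by
$$
\sigma^*\eta=\langle\eta\rangle_\sigma\,d\zeta/\zeta .
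$$
The next statement is a quantitative version of the fact that $d\tau_2=0$ has no invariant branch at the cusp.

\begin{prop}\label{prop:nobranch}
There is an integer $k$ such that, for every non-constant holomorphic germ $\sigma:(\C,0)\to(\Sigma,o)$, the three functions
$$
\langle d_2z\rangle_\sigma,\qquad\langle z^2d_2x_1\rangle_\sigma,\qquad\langle z^2d_2x_2\rangle_\sigma
$$
are holomorphic at $0$ and at least one of them has order at most $k\ord(\pi\circ\sigma)$.
\end{prop}
\begin{proof}
Let us work in a chart as in b). The vector field $\partial/\partial\tau_2$ is a combination of $v_1\partial/\partial v_1$ and $v_2\partial/\partial v_2$ with constant coefficients. Hence the functions
$$
h_0=\partial z/\partial\tau_2,\qquad h_1=z^2\,\partial x_1/\partial\tau_2,\qquad h_2=z^2\,\partial x_2/\partial\tau_2
$$
are holomorphic in the chart.

They have no common zero $q$ outside $v_1v_2=0$. If $z(q)\neq0$, then $\pi$ is a local isomorphism at $q$, so $h_1$ and $h_2$ do not both vanish. If $z(q)=0$, then $q$ is fixed by $\iota$. Since $\iota^*(d_1z)=-d_2z$, the equality $h_0(q)=0$ would imply $dz(q)=0$, which is false.

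By the Nullstellensatz, a power $(v_1v_2)^k$ belongs to the ideal $(h_0,h_1,h_2)$ in a neighbourhood of any given point of the exceptional divisor. The divisor is compact, so we can use the same $k$ everywhere.

Now we lift $\sigma$ to the resolution, and we denote by $e_1,e_2\geq0$ the orders of $v_1,v_2$ along the lift. We have $e_1+e_2>0$. Moreover $e_1+e_2\leq\ord(\pi\circ\sigma)$, because $x_1$ and $x_2$ are divisible by $v_1v_2$. Thus, some $h_j$ has order at most $k\ord(\pi\circ\sigma)$ along the lift. On the other hand, the function $\langle d\tau_2\rangle_\sigma$ is holomorphic, and its value at $0$ is $(e_1\mu_1'+e_2\mu_2')/(2\pi i)\neq0$. This ends the proof, since our three forms are the $h_j\,d\tau_2$.
\end{proof}

\section{Discs with High Order of Contact}

In this section we show how to choose $A$ in such a way that the discs with high contact with $M$ at the origin nearly satisfy a given list of equations. Consider a holomorphic one-form $\beta$ on $(\C^d,0)$ and admissible forms
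$$
\kappa_j=\sum\nolimits_{\ell}k_{j\ell}(x,\bar x,t)\,dx_\ell,\qquad j=1,2,\ldots,r.
$$
With the weights of \cite[Section 3]{Bon-M}, we put
\begin{equation}\label{eq:A}
A=\beta+\sum\nolimits_{j=1}^rQ_j\kappa_j,\qquad Q_j=\sum\nolimits_{\ell=1}^d|x_\ell|^{2j}.
\end{equation}
Given a disc $u=(\gamma,t,s)$ for $J_A$ centered at the origin, we denote by $B(\zeta)$ the holomorphic primitive of $\gamma^*\beta$ with $B(0)=0$, and we define
\begin{equation}\label{eq:K}
K_j(\zeta,w)=\sum\nolimits_{\ell}k_{j\ell}(\gamma,\gamma^\dagger,B+B^\dagger)\,\zeta\gamma_\ell'(\zeta).
\end{equation}

\begin{prop}\label{prop:contact}
Consider a sequence of discs $u=(\gamma,t,s)$ for $J_A$, centered at the origin, such that $\ord s>\ord u$ and $\ord s/\ord u\to\infty$. Define negligible sequences with respect to $m=\ord u$. Then:
\begin{enumerate}
\item We have $\ord\gamma=m$.
\item For each $j\in\{1,\ldots,r\}$, if $K_1,\ldots,K_{j-1}$ are negligible, then $K_j(\zeta,0)$ is negligible.
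\end{enumerate}
\end{prop}
\begin{proof}
Let $T$ and $S$ be the Taylor series of $t$ and $s$. We also write $Q_j$ for the series $\sum_\ell\gamma_\ell^{\,j}(\gamma_\ell^\dagger)^j$. Equation \eqref{eq:disc} gives
\begin{equation}\label{eq:series}
\zeta\partial_\zeta(T-iS)=\zeta B'+\sum\nolimits_{j,\ell}Q_j\,k_{j\ell}(\gamma,\gamma^\dagger,T)\,\zeta\gamma_\ell' .
\end{equation}
The right-hand side has order at least $\ord\gamma$. Since $T=T^\dagger$ and $T(0,0)=0$, the series $T$ and $\zeta\partial_\zeta T$ have the same order. Hence $\ord T\geq\min(\ord\gamma,\ord S)$. As $\ord S>m$, the first assertion follows.

Put $Y=T-B-B^\dagger$, so that $Y=Y^\dagger$. The difference $k_{j\ell}(\gamma,\gamma^\dagger,T)-k_{j\ell}(\gamma,\gamma^\dagger,B+B^\dagger)$ is a multiple of $Y$, and each $Q_j$ is a multiple of $(\zeta w)^{jm}$. Thus, there is a series $G$ such that \eqref{eq:series} becomes
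\begin{equation}\label{eq:Y}
\zeta\partial_\zeta Y=\zeta w\,GY+\sum\nolimits_{a=1}^rQ_aK_a+i\zeta\partial_\zeta S .
\end{equation}
Setting $w=0$, we get $Y(\zeta,0)=iS(\zeta,0)\equiv0$. By symmetry, we also have $Y(0,w)\equiv0$.

Let $I$ be the inverse of $\zeta\partial_\zeta$ on the ideal $(\zeta)$, and consider the linear operator $L(V)=I(\zeta w\,GV)$. It raises the order and preserves every monomial ideal. Hence $(1-L)^{-1}=\sum_{e\geq0}L^e$ is well defined, preserves monomial ideals and does not lower the order.

Assume that $K_1,\ldots,K_{j-1}$ are negligible and put $F=\sum_{a\geq j}Q_aK_a$. Applying $I$ to \eqref{eq:Y}, we obtain $(1-L)Y\equiv I(F)$. Therefore
$$
Y\equiv V,\qquad\text{where }V=(1-L)^{-1}I(F).
$$
Each $K_a$ is divisible by $\zeta$. So $F$, and then $V$, are divisible by $\zeta^{jm+1}w^{jm}$. In particular $[\zeta^{jm}]V=0$, that is, $[w^{jm}]V^\dagger=0$. Since $V\equiv Y=Y^\dagger\equiv V^\dagger$, we deduce that $[w^{jm}]V\equiv0$.

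Now, we have $V=I(F)+L(V)$, where $L(V)$ is divisible by $w^{jm+1}$. It follows that $[w^{jm}]F\equiv0$. If $c_\ell$ is the coefficient of $\zeta^m$ in $\gamma_\ell$, then
$$
[w^{jm}]F=\Big(\sum\nolimits_\ell\bar c_\ell^{\,j}\,\gamma_\ell(\zeta)^j\Big)K_j(\zeta,0).
$$
The first factor has order exactly $jm$, because its coefficient of $\zeta^{jm}$ is $\sum_\ell|c_\ell|^{2j}>0$. By Remark \ref{rem:negligible}, the series $K_j(\zeta,0)$ is negligible.
\end{proof}

\section{A Finite Type Point in the Closure of the Disc Locus}

This section contains the proof of our main statement:

\begin{teo}\label{teo:main}
For every $n\geq 3$ there are a real analytic almost complex structure $J$ near $0\in\R^{2n}$ and a real hyperplane $M$ such that the origin is a point of finite type of $M$ and belongs to the closure of $H_J(M)$.
\end{teo}

\subsection{Definition of the structure}

Let $z^2=f(x_1,x_2)$ be the equation of the cusp and let $\beta,b_1,b_2$ be the forms of Lemma \ref{lema:descent}. We regard $f,\beta,b_1,b_2$ as objects on $(\C^d,0)$, where $d=n-1\geq2$. Define
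$$
\rho=(t^2-f-\bar f)^2-4f\bar f,\qquad\theta_\ell=\tfrac12(t^2+f-\bar f)\,dx_\ell-t\,b_\ell,\quad\ell=1,2.
$$
We take $J=J_A$ and $M=(s=0)$, where $A$ is given by \eqref{eq:A} for the ordered list
\begin{equation}\label{eq:list}
(\kappa_1,\ldots,\kappa_{d+2})=(dx_3,\ldots,dx_d,\;\rho\,dx_1,\;\rho\,dx_2,\;\theta_1,\;\theta_2).
\end{equation}
In real dimension six we have $d=2$, and this means that
$$
A=\beta+Q_1\,\rho\,dx_1+Q_2\,\rho\,dx_2+Q_3\,\theta_1+Q_4\,\theta_2 .
$$
The choice of $\rho$ and $\theta_\ell$ comes from two polynomial identities in the variables $t,z,\tilde z$:
\begin{gather}
(t^2-z^2-\tilde z^2)^2-4z^2\tilde z^2=\prod\nolimits_{\pm,\pm}(t\pm z\pm\tilde z),\label{eq:id1}\\
\tfrac12\big((z+\tilde z)^2+z^2-\tilde z^2\big)=(z+\tilde z)\,z.\label{eq:id2}
\end{gather}

\subsection{Discs near the origin}

\begin{lema}\label{lema:discs}
The origin belongs to the closure of $H_J(M)$.
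\end{lema}
\begin{proof}
Consider the map $\psi:\Sigma\to M$ given by
$$
x=(x_1,x_2,0,\ldots,0),\qquad t=z+\bar z,\qquad s=0 .
$$
Identities \eqref{eq:id1} and \eqref{eq:id2} with $\tilde z=\bar z$, together with \eqref{eq:descent}, show that on $\Sigma^*$ we have
$$
\rho\circ\psi=0,\qquad\psi^*\theta_\ell=(z+\bar z)(z\,dx_\ell-\pi^*b_\ell)=2(z+\bar z)\,z\,d_2x_\ell .
$$
Take $q\in\Sigma^*$ and let $\sigma:(\C,0)\to(\Sigma^*,q)$ parametrize the leaf of $d\tau_2=0$ through $q$. The germ $u=\psi\circ\sigma$ is not constant, since $\pi$ is finite. All the forms in \eqref{eq:list} have zero pull-back by $u$. Using \eqref{eq:descent} once more, we get
$$
u^*A=\sigma^*\pi^*\beta=\sigma^*dz=\partial\big((z+\bar z)\circ\sigma\big).
$$
By Lemma \ref{lema:equation}, the germ $u$ is a disc contained in $M$. Thus $\psi(q)\in H_J(M)$, and $\psi(q)$ tends to the origin when $q$ tends to $o$.
\end{proof}

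\subsection{Finiteness of the type}

\begin{lema}\label{lema:type}
The origin is a point of finite type of $M$.
\end{lema}
\begin{proof}
Suppose that it is not. Then there is a sequence of discs $u=(\gamma,t,s)$ as in Proposition \ref{prop:contact}. We replace each $u(\zeta)$ by $u(\zeta^2)$, which does not change $\ord s/\ord u$. Now $f(\gamma_1,\gamma_2)$ is an even function of $\zeta$, so it has a holomorphic square root $z(\zeta)$, and $z(0)=0$. We choose its sign in such a way that
$$
\ord(B-z)\geq\ord(B+z).
$$
We apply Proposition \ref{prop:contact} to the forms in \eqref{eq:list}, one after the other.

\paragraph{The forms $dx_\ell$, with $\ell\geq3$.} The corresponding series \eqref{eq:K} is $\zeta\gamma_\ell'$, which does not depend on $w$. By induction, all these series are negligible. After removing finitely many terms of the sequence, we have
\begin{equation}\label{eq:m}
\min(\ord\gamma_1,\ord\gamma_2)=m .
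\end{equation}
When $d=2$, this is just the first assertion of Proposition \ref{prop:contact}. In particular, $\sigma=(\gamma_1,\gamma_2,z)$ is a non-constant holomorphic germ $(\C,0)\to(\Sigma,o)$, with $\ord(\pi\circ\sigma)=m$.

\paragraph{The forms $\rho\,dx_1$ and $\rho\,dx_2$.} By \eqref{eq:id1}, the corresponding series is $K=R\,\zeta\gamma_\ell'$, where
$$
R=\prod\nolimits_{\pm,\pm}(B+B^\dagger\pm z\pm z^\dagger).
$$
One of the factors is $(B-z)+(B-z)^\dagger$, so $\ord R\geq\ord(B-z)$. On the other hand, $R(\zeta,0)=(B-z)^2(B+z)^2$ has order at most $4\ord(B-z)$. Hence $\ord K\geq\frac14\ord K(\zeta,0)$, and $K$ is negligible as soon as $K(\zeta,0)$ is. Two applications of Proposition \ref{prop:contact} show that $R\,\zeta\gamma_1'$ and $R\,\zeta\gamma_2'$ are negligible. In view of \eqref{eq:m}, the series $R$ is negligible. Then so is $R(\zeta,0)$, and we conclude that
\begin{equation}\label{eq:Bz}
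B\equiv z .
\end{equation}
By \eqref{eq:descent}, this gives $2\langle d_2z\rangle_\sigma=\zeta(z-B)'\equiv0$.

\paragraph{The forms $\theta_1$ and $\theta_2$.} By \eqref{eq:Bz}, replacing $B+B^\dagger$ with $z+z^\dagger$ in \eqref{eq:K} changes the corresponding series $K$ by a negligible one. From \eqref{eq:id2} and \eqref{eq:descent}, we obtain
$$
K\equiv2(z+z^\dagger)\langle z\,d_2x_\ell\rangle_\sigma,\qquad K(\zeta,0)\equiv2\langle z^2d_2x_\ell\rangle_\sigma .
$$
The two right-hand sides have the same order, since $\ord(z+z^\dagger)=\ord z$. So again $K$ is negligible as soon as $K(\zeta,0)$ is. Two more applications of Proposition \ref{prop:contact} give $\langle z^2d_2x_\ell\rangle_\sigma\equiv0$, for $\ell=1,2$.

\medskip
We have shown that the three functions in Proposition \ref{prop:nobranch} are negligible. But for each term of the sequence, one of them has order at most $km$. This is a contradiction.
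\end{proof}

Lemmas \ref{lema:discs} and \ref{lema:type} prove Theorem \ref{teo:main}.

\begin{cor}\label{cor:dimensions}
The disc locus is closed for all real analytic hypersurfaces in all real analytic almost complex manifolds of real dimension $2n$ if and only if $n\leq 2$.
\end{cor}
\begin{proof}
For $n=1$ the disc locus is empty. For $n=2$ it is closed by Mazzilli's theorem \cite{Maz2} (see also \cite[Section 1.2]{Bon-M}). For $n\geq3$, the origin in Theorem \ref{teo:main} is in the closure of $H_J(M)$ but not in $H_J(M)$.
\end{proof}

\begin{rem}
As in \cite{Bon-M}, we make no claim that $M$ is pseudoconvex.
\end{rem}

\section{Translation Invariant Structures in Dimension Six}

We finish by showing that, when $n=3$, the dependence of $A$ on $t$ cannot be removed. The argument combines polarization, in the spirit of the use of Segre varieties in \cite{Die-M}, with the Camacho--Sad theorem \cite{Cam-S}: every germ of holomorphic foliation on $(\C^2,0)$ has an invariant analytic branch through the origin. The case in which all the leaves of a given foliation lift to discs is \cite[Remark 5.3]{Bon-M}.

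\begin{teo}\label{teo:invariant}
Let $J_A$ be the structure on $\C^2\times\R^2$ associated to an admissible form $A$ that does not depend on $t$. Then the disc locus of the hyperplane $s=0$ is closed.
\end{teo}

Let $\Theta=i\sum h_{ab}(x,\bar x)\,dx_a\wedge d\bar x_b$ be the part of type $(1,1)$ of $d(A+\bar A)$. We say that a non-constant holomorphic germ $\gamma$ with values in $\C^2$ is \emph{null} if $\gamma^*\Theta=0$. For $s=0$, equation \eqref{eq:disc} is equivalent to $dt=\gamma^*(A+\bar A)$. Hence $(p,t,0)$ is in the disc locus if and only if $p$ is the center of a null germ.

After a translation, it is enough to consider null germs $\gamma_\nu$ centered at points $p_\nu\to0$ and to find a null germ centered at $0$. We may assume that $\Theta$ is not identically zero. For $x,y$ in a small ball $\mathbb{B}$ centered at $0$ and $v,v'\in\C^2$, put
$$
h(x,y;v,v')=\sum h_{ab}(x,\bar y)\,v_a\bar v'_b .
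$$
This expression is conjugated when we exchange $(x,v)$ and $(y,v')$. Let $\mathbb{B}'\subset\mathbb{B}$ be a smaller closed ball centered at $0$. We assume that all the $p_\nu$ are in its interior.

Given $q\in\mathbb{B}'$ and a unit vector $v$, write the holomorphic one-form $\omega_{q,v}=h(\,\cdot\,,q;\,\cdot\,,v)$ as $\omega_1dx_1+\omega_2dx_2$, and put
$$
\xi_{q,v}=(\omega_2,-\omega_1),\qquad\Phi_{q,v}(x,y)=h\big(x,y;\xi_{q,v}(x),\xi_{q,v}(y)\big).
$$

\begin{lema}\label{lema:family}
Suppose that there is no null germ centered at $0$. For each $\nu$, there are $q,y\in\mathbb{B}'$ and a unit vector $v$ such that the holomorphic function $\Phi_{q,v}(\,\cdot\,,y)$ vanishes on $\gamma_\nu$ and is not identically zero.
\end{lema}
\begin{proof}
Write $\gamma=\gamma_\nu$. By polarization, we have
$$
h\big(\gamma(\zeta),\gamma(\zeta_0);\gamma'(\zeta),\gamma'(\zeta_0)\big)=0
$$
for all small $\zeta,\zeta_0$. Let us first find $(q,v)$ such that $\omega_{q,v}\neq0$ and $\gamma^*\omega_{q,v}=0$. If the form $h(\,\cdot\,,\gamma(\zeta_0);\,\cdot\,,\gamma'(\zeta_0))$ is non-zero for some $\zeta_0$, we take $q=\gamma(\zeta_0)$ and $v$ proportional to $\gamma'(\zeta_0)$. Otherwise, the symmetry of $h$ gives $\gamma^*\omega_{q,v}=0$ for all $(q,v)$, and we take any pair with $\omega_{q,v}\neq0$.

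Along $\gamma$, the vector field $\xi_{q,v}$ is proportional to $\gamma'$ wherever $\gamma'\neq0$. Hence $\Phi_{q,v}(\gamma(\zeta),\gamma(\zeta_0))=0$. The function $\Phi_{q,v}$ is not identically zero. Indeed, if it were, then $\Theta$ would vanish on all the leaves of the saturated foliation defined by $\xi_{q,v}$, and an invariant branch through $0$ would give a null germ.

If $\Phi_{q,v}(\,\cdot\,,\gamma(\zeta_0))$ is non-zero for some $\zeta_0$, we take $y=\gamma(\zeta_0)$. Otherwise, by symmetry, every $\Phi_{q,v}(\,\cdot\,,y)$ vanishes on $\gamma$, and we take any $y\in\mathbb{B}'$ for which this function is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:invariant}]
Suppose that there is no null germ centered at $0$. Let $\lambda_\nu=(q_\nu,v_\nu,y_\nu)$ be given by Lemma \ref{lema:family}, and write $F(x,\lambda)=\Phi_{q,v}(x,y)$. Passing to a subsequence, we assume that $\lambda_\nu\to\lambda_\infty$. The function $F$ is holomorphic in $x$ and real analytic in $(x,\lambda)$. After complexifying $\lambda$, it is a holomorphic germ at $(0,\lambda_\infty)$.

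The ideal generated by the Taylor coefficients of $F$ with respect to $x$ is generated by finitely many of them, say $a_1(\lambda),\ldots,a_N(\lambda)$. By Krull's intersection theorem, $F$ belongs to the ideal $(a_1,\ldots,a_N)$. So there is a constant $C$ such that
$$
|F(x,\lambda)|\leq C\max\nolimits_j|a_j(\lambda)|
$$
near $(0,\lambda_\infty)$. Hence, for large $\nu$, the functions $F_\nu=F(\,\cdot\,,\lambda_\nu)/\max_j|a_j(\lambda_\nu)|$ are well defined and uniformly bounded in a fixed neighbourhood of $0$. A subsequence converges to a holomorphic function $F_\infty$. It is not identically zero, because one of its Taylor coefficients has modulus one.

Choose linear coordinates and a small bidisc $D_1\times D_2$ centered at $0$ such that $F_\infty$ has no zeros on $\overline{D}_1\times\partial D_2$. For large $\nu$, the curve $F_\nu=0$ in this bidisc is a branched cover of $D_1$ of bounded degree. Let $Z_\nu$ be an irreducible component containing $\gamma_\nu$. By analytic continuation, $\Theta$ vanishes on the regular part of $Z_\nu$.

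The curve $Z_\nu$ has a reduced equation $W_\nu=0$, where $W_\nu$ is a monic polynomial in $x_2$ of bounded degree, with uniformly bounded holomorphic coefficients on $D_1$. A subsequence of the $W_\nu$ converges to a monic polynomial $W_\infty$, and $W_\infty(0)=0$ since $p_\nu\to0$. By the Poincar\'e--Lelong formula, the integration currents $[Z_\nu]$ converge to $[\operatorname{div}W_\infty]$. As $\Theta\wedge[Z_\nu]=0$, we get $\Theta\wedge[\operatorname{div}W_\infty]=0$. Thus $\Theta$ vanishes on the regular part of the curve $W_\infty=0$, and a parametrization of one of its branches at $0$ is a null germ. This contradiction ends the proof.
\end{proof}

\end{document}
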